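\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Erd\H{o}s--Ko--Rado and forbidden intersection theorems for Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of Latin squares of order $n$ is \emph{$t$-intersecting} if every two of its members agree in at least $t$ positions, and is \emph{$(t-1)$-avoiding} if no two of its members agree in exactly $t-1$ positions. A \emph{$t$-star} consists of all the Latin squares with $t$ prescribed entries.

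For permutations, the corresponding extremal problems have been studied since the work of Deza and Frankl in 1977. We solve both problems for Latin squares, for all $t$ up to a constant multiple of $n$. Namely, there is an absolute constant $\eta>0$ such that if $n$ is large and $t\le \eta n$, then every largest $(t-1)$-avoiding family is a $t$-star. In particular, the same holds for $t$-intersecting families.

The proof shows that a $(t-1)$-avoiding family is almost covered by stars whose centres form a $t$-intersecting family. To do so, we (i) find pseudorandom pieces inside any large family, (ii) create agreements between two such pieces one at a time, restoring pseudorandomness after each step, and (iii) separate what remains using the spread lemma. We also obtain a stability theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{ekr} says that for $k<n/2$, the largest intersecting families of $k$-subsets of $[n]:=\{1,\ldots,n\}$ are those obtained by prescribing one element. Two extensions have been especially influential. In the \emph{$t$-intersection problem}, solved by Ahlswede and Khachatrian \cite{ak}, every two sets must share at least $t$ elements. In the \emph{forbidden intersection problem} of Erd\H{o}s and S\'os (see \cite{ff}), one requires only that no two sets share exactly $t-1$ elements. Both questions make sense for any class of objects that can be encoded as sets. In each case the first thing to decide is whether it is best to prescribe $t$ elements.

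For permutations of $[n]$, much is known. Deza and Frankl \cite{df} conjectured that a $t$-intersecting family has at most $(n-t)!$ members when $n$ is large in terms of $t$, and this was proved by Ellis, Friedgut and Pilpel \cite{efp}. Keller, Lifshitz, Minzer and Sheinfeld \cite{klms} extended the bound to $t$ linear in $n$. Following work of Kupavskii \cite{kup}, a complete intersection theorem for large $n$ was recently obtained by Keller, Kupavskii, Lifshitz and Sheinfeld \cite{kkls}. The forbidden intersection problem for permutations was solved for fixed $t$ and large $n$ by Ellis and Lifshitz \cite{el}, and for $t$ up to a fixed power of $n$ by Kupavskii and Zakharov \cite{kz}. There are now analogous results for several other structures; see for example \cite{kls,ps}.

In this paper we consider Latin squares, the two-dimensional analogues of permutations \cite{ll}. We call a triple $(r,c,a)\in[n]^3$ a \emph{cell}, with row $r$, column $c$ and symbol $a$, and we identify a Latin square $L$ with the set of its $n^2$ cells $(r,c,L(r,c))$. Thus $|L\cap L'|$ is the number of positions in which $L$ and $L'$ agree. Let $\cL=\cL_n$ be the set of Latin squares of order $n$, and let $\mu$ be the uniform probability measure on $\cL$. A family $\cF\subset\cL$ is \emph{$(t-1)$-avoiding} if $|L\cap L'|\ne t-1$ for all $L,L'\in\cF$. A family of sets is \emph{$t$-intersecting} if any two of its members, not necessarily distinct, share at least $t$ elements. For $\cF\subset\cL$ and a set $P$ of cells, we write
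\[
\cF[P]:=\{L\in\cF:\ P\subset L\},\qquad \mu(P):=\mu(\cL[P]).
\]
If $|P|=t$, we call $\cL[P]$ a \emph{$t$-star}, with \emph{centre} $P$. In contrast to the case of permutations, $t$-stars need not all have the same size, so we set
\[
p_t:=\max\{\mu(P):\ |P|=t\}.
\]

Shifting the symbols cyclically partitions $\cL$ into classes of $n$ pairwise disjoint squares, so a $1$-intersecting family has measure at most $1/n=p_1$. We know of no earlier solution of either problem for any $t\ge2$. Our main result solves both, in a linear range of $t$.

\begin{thm}\label{thm:main}
There is an absolute constant $\eta>0$ such that the following holds for all sufficiently large $n$ and all $1\le t\le \eta n$. If $\cF\subset\cL_n$ is $(t-1)$-avoiding, then $\mu(\cF)\le p_t$, with equality only if $\cF$ is a $t$-star.
\end{thm}

In this range we have $(n-t)!/n!\le p_t\le(400/n)^t$, by considering $t$ cells in one row and by Proposition \ref{prop:cell} below. For $t\ge4$ we do not determine which centres attain $p_t$. That is a question about a single random Latin square, and we return to it in Section \ref{sec:conc}. For smaller $t$ the answer is explicit.

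\begin{cor}\label{cor:small}
Let $t\in\{1,2,3\}$ and let $n$ be sufficiently large. A $(t-1)$-avoiding family $\cF\subset\cL_n$ satisfies $|\cF|\le|\cL_n|(n-t)!/n!$. Equality holds if and only if $\cF$ is a non-empty $t$-star whose centre consists of cells with a common row, a common column or a common symbol.
\end{cor}

Theorem \ref{thm:main} rests on the following approximation theorem. For a family $\cS$ of sets of cells, we write $\langle\cS\rangle:=\bigcup_{S\in\cS}\cL[S]$.

\begin{thm}\label{thm:approx}
There is an absolute constant $\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$, let $n$ be sufficiently large depending on $\eta$, and let $1\le t\le\eta n$. If $\cF\subset\cL_n$ is $(t-1)$-avoiding, then there is a $t$-intersecting family $\cS$ of sets of at most $5\eta n$ cells such that $\mu(\cF\setminus\langle\cS\rangle)\le e^{-\eta n}p_t$.
\end{thm}

This also describes the families whose size is within a constant factor of the maximum.

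\begin{thm}\label{thm:stab}
For every $\theta\in(0,1]$ there is $\eta\in(0,\eta_0]$ such that the following holds for all sufficiently large $n$ and all $1\le t\le\eta n$. If $\cF\subset\cL_n$ is $(t-1)$-avoiding and $\mu(\cF)\ge\theta p_t$, then there is a set $P$ of $t$ cells with $\mu(\cF\setminus\cL[P])\le e^{-\eta n}p_t$.
\end{thm}

We now outline the proofs. Approximating a family by stars in which it is pseudorandom is the strategy of the junta method \cite{dinur,kl,el} and of the spread approximation method \cite{kz}. Three difficulties arise for Latin squares. First, we have a bound of the form $\mu(E)\le(O(1)/n)^{|E|}$ only when $E$ occupies few rows and columns, or is very large. Secondly, we must produce \emph{exactly} $t-1$ agreements, where $t$ may be linear in $n$. Thirdly, two random Latin squares agree in $n$ positions on average. One therefore expects a square outside a star to exclude only an exponentially small part of that star, and the passage from stability to an exact result needs a separate argument.

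We begin by finding, in any family that is not too small, a pseudorandom `piece' whose members share a `core' of at most $n\log^3n$ cells. The central step is Proposition \ref{prop:glue}, which takes two pieces and adds common cells to them one at a time. After each addition we restore the pseudorandomness of each side in turn, deleting from the other side the squares that contain a newly fixed cell. This alternation of restriction and deletion, and the reduction to $t=1$ by adding agreements, are techniques from \cite[Section 4]{el}. The point here is that the alternation can be repeated linearly many times, since the total number of newly fixed cells is controlled by the pseudorandomness of the original pieces, and not by their measure. We apply the proposition once to show that pieces with small cores exist, and again to show that these cores are $t$-intersecting. (A two-stage argument of this kind is used for $t$-intersecting permutations in \cite{kup}.) The peeling procedure of \cite{kz,kup} then gives Theorem \ref{thm:stab}. Finally, we prove lower bounds for the probability that a square in a star misses a given set of cells, and use them to eliminate the error term.

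The paper is organised as follows. Section \ref{sec:tools} contains the estimates for random Latin squares that we need. We construct pieces in Section \ref{sec:pieces}, and find prescribed agreements between them in Section \ref{sec:glue}. Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}. Section \ref{sec:miss} contains the lower bounds just mentioned, and Section \ref{sec:deduce} the remaining proofs. We end with some open problems in Section \ref{sec:conc}.

\section{Background and tools for random Latin squares}\label{sec:tools}

Throughout, $n$ is sufficiently large, logarithms are natural, and implicit constants are absolute. For a non-empty family $\cA\subset\cL$ we write $\Pr_\cA(E):=|\cA[E]|/|\cA|$, and we abbreviate $\Pr_\cA(\{\xi\})$ to $\Pr_\cA(\xi)$.

We use the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{alwz}, in the sharpened form of \cite{fknp,rao}.

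\begin{thm}[The spread lemma]\label{thm:spread}
There is an absolute constant $C_0$ such that the following holds. Let $k\ge2$, and let $F$ be a random subset of a finite set $V$ with $|F|\le k$. Suppose that $\Pr[E\subset F]\le(C_0\log k)^{-|E|}$ for all $E\subset V$. Then, with probability greater than $1/2$, a uniformly random subset of $V$ contains a set in the support of $F$.
\end{thm}

We also use the standard consequence of Azuma's inequality for permutations: if a function of $h$ independent uniform permutations of $[n]$ changes by $O(1)$ when one of them is multiplied by a transposition, then it deviates from its mean by at least $u$ with probability at most $2\exp(-\Omega(u^2/(hn)))$.

Let $\beta_k:=(k!)^{1/k}$, so that $k/e\le\beta_k\le(k/e)\exp(O(\log(2k)/k))$. By Br\'egman's theorem, a bipartite graph with $m$ vertices on each side and maximum degree at most $k$ has at most $\beta_k^m$ perfect matchings. The Egorychev--Falikman theorem gives $|\cL|\ge(n!)^{2n}/n^{n^2}\ge(n/e^2)^{n^2}$. (See \cite[Chapters 11, 12 and 17]{vlw}.) Hence
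\begin{equation}\label{eq:perm}
\prod_{k=1}^n\beta_k^n\le e^{O(n\log^2n)}|\cL|.
\end{equation}

\begin{lem}\label{lem:large}
Every set $E$ of cells satisfies $\mu(E)\le e^{O(n\log^2n)}(e^2/n)^{|E|}$.
\end{lem}
\begin{proof}
Fill in the rows in some order. When $k$ rows remain, the next row is a perfect matching in a $k$-regular bipartite graph between columns and symbols. If this row contains $s_k$ cells of $E$, there are at most $\beta_k^{n-s_k}$ choices for it. By averaging, the order may be chosen so that
\[
\sum_k s_k\log\beta_k\ge\frac{|E|}n\sum_k\log\beta_k\ge|E|\log(n/e^2).
\]
The lemma now follows from \eqref{eq:perm}.
\end{proof}

\begin{lem}\label{lem:marg}
If $\mu(\cA)\ge\exp(-n^{3/2})$, then fewer than $0.4n^3$ cells $\xi$ satisfy $\Pr_\cA(\xi)<1/(100n)$.
\end{lem}
\begin{proof}
Suppose that the set $D$ of such cells has size at least $0.4n^3$. Then at least $n/7$ rows each contain at least $0.3n^2$ cells of $D$. Fix $h:=\lfloor n^{3/4}\rfloor$ of these rows. By Markov's inequality, at least half of the members of $\cA$ have at most $hn/50$ cells of $D$ in these rows. If the rows are instead filled by independent uniform permutations, then the expected number of cells of $D$ is at least $0.3hn$, so there are at most $hn/50$ with probability $e^{-\Omega(hn)}$. Thus
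\[
|\cA|/2\le e^{-\Omega(hn)}(n!)^h\prod_{k\le n-h}\beta_k^n.
\]
Since $(n!)^h\le e^{O(h^2)}\prod_{k=n-h+1}^n\beta_k^n$, it follows from \eqref{eq:perm} that $\mu(\cA)\le\exp(-\Omega(n^{7/4}))$, a contradiction.
\end{proof}

For sets occupying few rows and columns we need an estimate with no error term. Bounds of this kind are due to Divoux, Kelly, Kennedy and Sidhu \cite{dkks} for Latin rectangles and to Allsop and Morris \cite{am} for Latin squares, and we do not claim the next proposition as new. We include a proof of the conditional form that we use. It is based on cycle switchings of the type used by Pittenger \cite{pit} and by Cavenagh, Greenhill and Wanless \cite{cgw}. From now on, $K:=400$.

\begin{prop}\label{prop:cell}
If a set $Q$ of cells occupies at most $n/10$ rows and at most $n/10$ columns, and $\xi\notin Q$, then $\mu(Q\cup\{\xi\})\le(K/n)\mu(Q)$. Consequently, if $Q\subset Q'$ and $Q'$ occupies at most $n/10$ rows and at most $n/10$ columns, then
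\begin{equation}\label{eq:chain}
\mu(Q')\le(K/n)^{|Q'\setminus Q|}\mu(Q).
\end{equation}
\end{prop}

We first describe the switching. Given distinct rows $r,r'$ of a Latin square $L$, let $D(L)$ be the digraph on the symbols in which each column $j$ is an arc $L(r,j)\to L(r',j)$. This digraph is a disjoint union of cycles. Let $x,j_1,\ldots,j_k,y$ be distinct consecutive arcs, where $k\ge1$, and write $x=(w\to u)$ and $y=(v\to w')$.

Interchange the entries of rows $r$ and $r'$ in each of the columns $j_1,\ldots,j_k$. Then write $v$ in position $(r',x)$ and $u$ in position $(r,y)$. All rows, and all columns other than $x$ and $y$, are still permutations. Now draw an arc for each row, from its entry in column $x$ to its entry in column $y$. In the resulting digraph, $v$ has out-degree $2$ and in-degree $0$, $u$ has in-degree $2$ and out-degree $0$, and all other in- and out-degrees are $1$. Choose a path from $v$ to $u$, and interchange the entries of columns $x$ and $y$ in the rows of this path. This gives a Latin square $L'$, which we say is obtained by \emph{switching between $x$ and $y$}. We record two properties.

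\begin{enumerate}
\item[(S1)] In $D(L')$, the arcs $j_k,\ldots,j_1$ form a path from $v$ to $u$. The arcs $x,y$ are, in some order, either $w\to v$ and $u\to w'$, or $u\to v$ and $w\to w'$. All other arcs are unchanged.
\item[(S2)] The square $L$ is determined by $L',r,r',x,y,u,v$. Indeed, the two paths that were reversed are determined by their endpoints, as each now lies in a disjoint union of directed cycles.
\end{enumerate}

Given $Q$ and $\xi=(r,c,a)\notin Q$, call a row or column \emph{free} if it contains no cell of $Q\cup\{\xi\}$. For $L\supset Q\cup\{\xi\}$, call a row $r'$ \emph{admissible} if it is free and both neighbours of the arc $c$ in $D(L)$ are free columns. Each of these two neighbours depends injectively on $r'$. So if $Q\cup\{\xi\}$ occupies at most $n/10+2$ rows and at most $n/10+2$ columns, then at least $n/2$ rows are admissible.

\begin{claim}\label{claim:one}
Suppose that $Q\cup\{\xi\}$ occupies at most $n/10+2$ rows and at most $n/10+2$ columns, and that row $r$ contains exactly one cell of $Q$. Then $\mu(Q\cup\{\xi\})\le(66/n)\mu(Q)$.
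\end{claim}
\begin{proof}[Proof of claim]
Let $c^*$ be the column of that cell. Each pair $(L,r')$, with $L\supset Q\cup\{\xi\}$ and $r'$ admissible, will send total weight at least $1$ to squares $L'\in\cL[Q]$. We will always have $L'(r',c)=a$, so $L'$ determines $r'$.

If the cycle of $D(L)$ through $c$ does not contain $c^*$, interchange rows $r$ and $r'$ along this cycle, and send weight $1$ to the result. Each $L'$ receives weight at most $1$ in this way.

Otherwise, let $\ell$ be the number of free columns on the cycle. Deleting $c^*$ leaves a path, and at least $\ell/2$ free columns lie on one side of $c$ in this path. If they precede $c$, let $x$ be any one of them and let $y$ be the successor of $c$. If they follow $c$, let $y$ be any one of them and let $x$ be the predecessor of $c$. For each such choice, switch between $x$ and $y$, and send weight $2/\ell$ to the result $L'$. Entries change only in free columns, in the free row $r'$, and in row $r$ outside column $c^*$, so $Q\subset L'$.

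Now fix $L'$, and let $\ell'$ be the number of free columns on the cycle of $D(L')$ through $c^*$. By (S1), one of $x,y$ is a neighbour of $c$ in $D(L')$, the other lies on the cycle through $c^*$, and $\ell'\le\ell$. So there are at most $4\ell'$ possibilities for $(x,y)$, and then at most two for each of $u$ and $v$. By (S2), $L'$ receives weight at most $16\ell'\cdot2/\ell'=32$ from switchings. Hence $(n/2)\mu(Q\cup\{\xi\})\le33\mu(Q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
Let $L\supset Q\cup\{\xi\}$, let $r'$ be admissible, and let $x$ and $y$ be the predecessor and successor of $c$ in $D(L)$. If $x=y$, interchange rows $r$ and $r'$ in columns $c$ and $x$. Otherwise, switch between $x$ and $y$. In both cases we obtain $L'\in\cL[Q]$ with $L'(r',c)=a$. Thus $L'$ determines $r'$, and in the second case it also determines $u=a$ and $v=L'(r,c)$.

Call such an $L'$ \emph{special} if $c$ lies on a $2$-cycle of $D(L')$. If $L'$ is not special, then by (S1) the two neighbours of $c$ are $x$ and $y$, so $L'$ arises at most twice. If $L'$ is special, then the neighbour of $c$ is one of $x,y$, so $L'$ arises at most $2n+1\le3n$ times.

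A special square contains $Q^+:=Q\cup\{(r,c,b),(r',c,a),(r,z,a)\}$ and the cell $(r',z,b)$, for some symbol $b$, free row $r'$ and free column $z$. The families $\cL[Q^+]$ are pairwise disjoint subsets of $\cL[Q]$, and row $r'$ contains exactly one cell of $Q^+$. By Claim \ref{claim:one}, the special squares therefore have measure at most $(66/n)\mu(Q)$. We conclude that $(n/2)\mu(Q\cup\{\xi\})\le(2+198)\mu(Q)$.
\end{proof}

\section{Pseudorandom pieces of families of Latin squares}\label{sec:pieces}

Call a set of cells \emph{narrow} if it occupies at most $n/20$ rows and at most $n/20$ columns. Let $\kappa:=eK$.

\begin{defn}
A \emph{piece} is a pair $(\cA,S)$ such that $\cA\subset\cL[S]$, $|S|\le n\log^3n$, $\mu(\cA)\ge\exp(-n\log^5n)$, and
\[
{\Pr}_\cA(E)\le(\kappa/n)^{|E|}\qquad\text{for every narrow set $E$ disjoint from $S$.}
\]
We call $S$ the \emph{core}. A family $\cG$ \emph{contains} the piece if $\cA\subset\cG$.
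\end{defn}

For example, by \eqref{eq:chain}, $(\cL[P],P)$ is a piece whenever $|P|\le n/20$ and $\mu(P)\ge n^{-n}$.

\begin{lem}\label{lem:piece}
Let $\cG\subset\cL$ with $\mu(\cG)\ge n^{-10n}$.
\begin{enumerate}
\item $\cG$ contains a piece.
\item If moreover $\cG\subset\cL[T]$ and $\mu(\cG)\ge e^{-u}\mu(T)$, where $|T|+u\le n/20$, then $\cG$ contains a piece whose core has size at most $|T|+u$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose $S$ to maximise $|\cG[S]|(n/\kappa)^{|S|}$. By Lemma \ref{lem:large},
\[
\mu(\cG)(\kappa/n)^{|S|}\le\mu(\cG[S])\le e^{O(n\log^2n)}(e^2/n)^{|S|}.
\]
Hence $|S|=O(n\log^2n)$ and $\mu(\cG[S])\ge\exp(-O(n\log^3n))$. By maximality, $(\cG[S],S)$ is a piece.

For (2), maximise the same quantity over the sets $S\supset T$ that occupy at most $n/10$ rows and at most $n/10$ columns. By \eqref{eq:chain},
\[
e^{-u}\mu(T)(\kappa/n)^{|S\setminus T|}\le\mu(\cG)(\kappa/n)^{|S\setminus T|}\le\mu(\cG[S])\le(K/n)^{|S\setminus T|}\mu(T).
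\]
So $|S\setminus T|\le u$ and $\mu(\cG[S])\ge n^{-11n}$. As $|S|\le n/20$, the set $S\cup E$ is a candidate in the maximisation for every narrow $E$. Hence $(\cG[S],S)$ is a piece.
\end{proof}

\section{Finding a prescribed number of agreements between two pieces}\label{sec:glue}

Let $\lambda:=e\kappa$ and $\Lambda:=200\lambda^2$, and define $\epsilon>0$ by
\[
\epsilon\,(1+\log(200\lambda))=1/(2\Lambda).
\]
Fix two pieces $(\cA_1,S_1)$ and $(\cA_2,S_2)$, possibly equal.

\begin{defn}
A \emph{configuration} consists of narrow sets $Z_i$ disjoint from $S_i$, and non-empty families $\cB_i\subset\cA_i[Z_i]$, for $i=1,2$, with the following property. Writing $T_i:=S_i\cup Z_i$, no member of $\cB_i$ meets $T_{3-i}\setminus T_i$. The \emph{value} of side $i$ is
\[
v_i:=\frac{|\cB_i|}{|\cA_i|}\,(n/\lambda)^{|Z_i|}.
\]
\end{defn}

Since $|\cB_i|/|\cA_i|\le(\kappa/n)^{|Z_i|}$, we always have
\begin{equation}\label{eq:value}
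|Z_i|\le\log(1/v_i).
\end{equation}

To \emph{restore} side $i$, we choose a set $Y$ maximising $|\cB_i[Y]|(n/\lambda)^{|Y|}$, among the sets disjoint from $T_i$ for which $Z_i\cup Y$ is narrow. We then replace $(\cB_i,Z_i)$ by $(\cB_i[Y],Z_i\cup Y)$. This does not decrease $v_i$, and \eqref{eq:value} still holds. By maximality, we afterwards have
\begin{equation}\label{eq:restored}
{\Pr}_{\cB_i}(E)\le(\lambda/n)^{|E|}\qquad\text{whenever $E\cap T_i=\emptyset$ and $Z_i\cup E$ is narrow.}
\end{equation}
The set $Y$ lies in a member of $\cB_i$, so it is disjoint from $T_{3-i}$. Thus restoring does not change $T_1\cap T_2$. Of course, members of $\cB_{3-i}$ may meet $Y$, and we must deal with them to have a configuration again.

\begin{prop}\label{prop:glue}
Let $1\le t\le\epsilon n$. Suppose that a configuration satisfies
\begin{enumerate}
\item $|\cB_i|\ge e^{-\epsilon n}|\cA_i|$ for $i=1,2$;
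\item $|T_1\cap T_2|\le t-1$;
\item $\Pr_{\cB_2}(\xi)\le\Lambda/n$ for every cell $\xi\notin T_2$.
\end{enumerate}
Then there are $L_1\in\cB_1$ and $L_2\in\cB_2$ with $|L_1\cap L_2|=t-1$.
\end{prop}
\begin{proof}
We shrink the two families in at most $t$ rounds. Each round begins with a configuration satisfying (2) and (3), and decreases each value by a factor of at most $200\lambda$. So, inductively, $v_i\ge e^{-\epsilon n}(200\lambda)^{-t}$ at every stage, and \eqref{eq:value} gives
\begin{equation}\label{eq:Z}
|Z_i|\le n/(2\Lambda).
\end{equation}
It follows also that $|\cB_i|/|\cA_i|\ge v_in^{-|Z_i|}\ge n^{-n}$, so Lemma \ref{lem:marg} applies to each $\cB_i$ throughout. A round consists of the following steps.

\emph{Step 1.} Restore side $1$, fixing a set $Y_1$, and delete from $\cB_2$ the squares that meet $Y_1$. By (3) and \eqref{eq:Z}, at most half of $\cB_2$ is deleted.

\emph{Step 2.} Restore side $2$, fixing a set $Y_2$, and delete from $\cB_1$ the squares that meet $Y_2$. By \eqref{eq:restored} and \eqref{eq:Z}, at most half of $\cB_1$ is deleted. We now have a configuration with the same set $T_1\cap T_2$, in which, for $i=1,2$,
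\begin{equation}\label{eq:both}
{\Pr}_{\cB_i}(E)\le2(\lambda/n)^{|E|}\qquad\text{whenever $E\cap T_i=\emptyset$ and $Z_i\cup E$ is narrow.}
\end{equation}
If $|T_1\cap T_2|=t-1$, we stop.

\emph{Step 3.} Otherwise, by Lemma \ref{lem:marg}, there is a cell $\xi\notin T_1\cup T_2$ with $\Pr_{\cB_i}(\xi)\ge1/(100n)$ for both $i$. Replace $(\cB_i,Z_i)$ by $(\cB_i[\{\xi\}],Z_i\cup\{\xi\})$ for both $i$. This gives a configuration in which $|T_1\cap T_2|$ has increased by exactly one, and it decreases each value by a factor of at most $100\lambda$. By \eqref{eq:both}, applied to pairs of cells, every cell outside the new $T_2$ has probability at most $2(\lambda/n)^2\cdot100n=\Lambda/n$ in the new $\cB_2$. So (2) and (3) hold again.

It remains to use the final configuration, which satisfies \eqref{eq:both} and $|T_1\cap T_2|=t-1$. Let $E$ be any non-empty set of cells disjoint from $T_i$. By averaging, there is $E'\subset E$ with $|E'|\ge|E|/3000$ that occupies at most $n/50$ rows and at most $n/50$ columns. Then $Z_i\cup E'$ is narrow, so
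\[
{\Pr}_{\cB_i}(E)\le2(\lambda/n)^{|E'|}\le n^{-|E|/6000}.
\]
Thus Theorem \ref{thm:spread} applies to $L\setminus T_i$, for $L$ uniform in $\cB_i$. Colour the cells red and blue uniformly at random. With positive probability, there are $L_1\in\cB_1$ and $L_2\in\cB_2$ such that $L_1\setminus T_1$ is red and $L_2\setminus T_2$ is blue. Since $L_i$ misses $T_{3-i}\setminus T_i$, we have $L_1\cap L_2=T_1\cap T_2$.
\end{proof}

\begin{cor}\label{cor:cores}
Let $1\le t\le\epsilon n$, and let $(\cA_1,S_1)$ and $(\cA_2,S_2)$ be pieces contained in a $(t-1)$-avoiding family.
\begin{enumerate}
\item If $|S_1|,|S_2|\le\epsilon n$, then $|S_1\cap S_2|\ge t$.
\item In any case, $|S_1\cap S_2|\ge t-\sqrt n$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take $Z_i=\emptyset$, and let $\cB_i$ consist of the members of $\cA_i$ that miss $S_{3-i}\setminus S_i$. As $\epsilon\kappa\le1/2$, we have $|\cB_i|\ge|\cA_i|/2$, and so $\Pr_{\cB_2}(\xi)\le2\kappa/n$ for $\xi\notin S_2$. If $|S_1\cap S_2|\le t-1$, then Proposition \ref{prop:glue} gives a contradiction.

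For (2), Markov's inequality shows that at least half of the members of $\cA_i$ contain at most $2\kappa\log^3n$ cells of $S_{3-i}\setminus S_i$. Let $Z_i$ be the most common intersection with $S_{3-i}\setminus S_i$ among these members, and let $\cB_i$ consist of those having this intersection. This is a configuration, with $|\cB_i|/|\cA_i|\ge\exp(-O(\log^4n))$.

Restore side $2$, fixing a set $Y$. By \eqref{eq:value}, $|Y|=O(\log^4n)$, so we still have $|\cB_2|/|\cA_2|\ge\exp(-O(\log^5n))$. Let $Y'$ be the most common value of $L\cap Y$ for $L\in\cB_1$. Keep only the members of $\cB_1$ with $L\cap Y=Y'$, losing a factor of at most $2^{|Y|}$, and add $Y'$ to $Z_1$. We obtain a configuration satisfying conditions (1) and (3) of Proposition \ref{prop:glue}. So condition (2) fails, and $t\le|T_1\cap T_2|\le|S_1\cap S_2|+O(\log^4n)$.
\end{proof}

\section{Proof of the approximation theorem}\label{sec:approx}

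Let $\eta_0:=\epsilon/5$, and let $\eta,n,t,\cF$ be as in Theorem \ref{thm:approx}. By repeatedly adding the most likely symbol in an unoccupied position, we see that
\begin{equation}\label{eq:pt}
p_t\ge n^{-(t-|T|)}\mu(T)\qquad\text{whenever }|T|\le t.
\end{equation}
In particular, $p_t\ge n^{-t}$.

\begin{claim}\label{claim:small}
Every $\cG\subset\cF$ with $\mu(\cG)\ge e^{-\eta n}p_t$ contains a piece whose core has size at most $5\eta n$.
\end{claim}
\begin{proof}[Proof of claim]
Start with $S=\emptyset$. As long as some cell $\xi\notin S$ has $\Pr_{\cG[S]}(\xi)>n^{-1/2}$, add it to $S$. While $|S|\le n/10$, \eqref{eq:chain} gives
\[
e^{-\eta n}n^{-t}n^{-|S|/2}\le\mu(\cG[S])\le(K/n)^{|S|}\le n^{-5|S|/6}.
\]
So the process stops with $|S|\le3t+3\eta n/\log n\le4\eta n$, and $\mu(\cG[S])\ge n^{-n}$.

Let $t':=\max\{0,t-\lceil n^{2/3}\rceil\}$. We show that at least half of the members of $\cG$ contain at least $t'$ cells of $S$. Suppose not. Then $t'>0$, and by Lemma \ref{lem:piece}(1), the other members form a family containing a piece $(\cA_2,S_2)$. Necessarily $|S\cap S_2|<t'$. By the choice of $S$ and Markov's inequality, at least half of the members of $\cG[S]$ contain at most $2\sqrt n\log^3n$ cells of $S_2\setminus S$. These members form a family containing a piece $(\cA_1,S_1)$, and
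\[
|S_1\cap S_2|<t'+2\sqrt n\log^3n<t-\sqrt n.
\]
This contradicts Corollary \ref{cor:cores}(2).

Hence there is $T\subset S$ with $|T|=t'$ and $\mu(\cG[T])\ge2^{-|S|-1}\mu(\cG)\ge n^{-n}$. By \eqref{eq:pt},
\[
\frac{\mu(\cG[T])}{\mu(T)}\ge2^{-4\eta n-1}e^{-\eta n}n^{-\lceil n^{2/3}\rceil}\ge e^{-4\eta n}.
\]
Now apply Lemma \ref{lem:piece}(2) to $\cG[T]$.
\end{proof}

Let $\cS$ consist of the cores of size at most $5\eta n$ of pieces contained in $\cF$. By Corollary \ref{cor:cores}(1), $\cS$ is $t$-intersecting. The family $\cF\setminus\langle\cS\rangle$ contains no piece with a core of this size, so by Claim \ref{claim:small} its measure is less than $e^{-\eta n}p_t$. This proves Theorem \ref{thm:approx}.

\section{Latin squares that miss a given set of cells}\label{sec:miss}

The following lemma will be used to remove the error term in Theorem \ref{thm:stab}.

\begin{lem}\label{lem:miss}
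Let $|P|\le n/2000$ and $\mu(P)>0$. Let $L_0\in\cL$ and $S\subset L_0\setminus P$, and let $L$ be uniform in $\cL[P]$.
\begin{enumerate}
\item If $|S|\le n\log^3n$, then $\Pr[L\cap S=\emptyset]\ge\exp(-n^{2/3})$.
\item In any case, $\Pr[L\cap S=\emptyset]\ge n^{-3n}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R$ and $C$ be the sets of rows and columns occupied by $P$. For part (1), we also put into $R$ and $C$ the rows and columns that contain more than $n/100$ cells of $S$. In both parts, $|R|,|C|\le n/1000$. Permuting the rows outside $R$, or the columns outside $C$, preserves $\cL[P]$.

Call $L\in\cL[P]$ \emph{clean} if it has no cell of $S$ in the positions $R\times C$. Reveal the entries in these positions one at a time. Each position carries at most one cell of $S$, which by Proposition \ref{prop:cell} appears with conditional probability at most $K/n$. Hence
\begin{equation}\label{eq:clean}
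\Pr[L\text{ is clean}]\ge(1-K/n)^{|S|}\ge e^{-2K|S|/n}.
\end{equation}

We first prove (1). Let $j:=\lceil\sqrt n\rceil$. If $D$ is disjoint from $P$ and $|D|\le n\log^3n$, then \eqref{eq:chain} gives
\[
\Pr[|L\cap D|\ge j]\le\binom{|D|}{j}(K/n)^j\le e^{-j}.
\]
We apply this to $D=S$, and to each of the sets
\[
\{(r,c,a):\ (r',c,a)\in S\text{ for some }r'\}\quad(r\notin R\text{ fixed}),
\]
\[
\{(r,c,a):\ (r,c',a)\in S\text{ for some }c'\}\quad(c\notin C\text{ fixed}).
\]
By \eqref{eq:clean}, with probability at least $\exp(-O(\log^3n))$, the square $L$ is clean and meets each of these sets in fewer than $j$ cells. Fix such an $L$.

For $r\notin R$, the contents of row $r$ would meet $S$ in at most $j$ of the $n$ possible row positions. Also, the contents of at most $n/100$ rows would meet $S$ if placed in position $r$. Both statements remain true when rows outside $R$ are permuted. So any row outside $R$ that meets $S$ can be interchanged with another row outside $R$ in such a way that neither meets $S$ afterwards. After at most $j$ interchanges, the square meets $S$ in at most $j$ cells, all lying in rows of $R$, and therefore in columns outside $C$.

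Each column has changed in at most $2j$ entries, so the contents of a column outside $C$ would now meet $S$ in at most $3j$ column positions. By the same argument, at most $j$ interchanges of columns outside $C$ produce a member of $\cL[P]$ that misses $S$. Each square arises in this way from at most $n^{4j}$ squares $L$, and (1) follows.

We now prove (2). We will show that every clean $L$ can be made to miss $S$ by permuting the rows outside $R$ and the columns outside $C$. This suffices, since by \eqref{eq:clean} the probability in question is then at least $e^{-2Kn}/(n!)^2\ge n^{-3n}$.

For a permutation $\alpha$ of all the rows, let $\alpha L$ be the square obtained by moving each row $r$ of $L$ to position $\alpha(r)$. Define a bipartite graph $G_\alpha$ on two copies of $[n]$ by joining $c$ to $c'$ if column $c$ of $\alpha L$ and column $c'$ of $L_0$ differ in every row. Thus $cc'$ is an edge exactly when $\alpha$ avoids the perfect matching
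\[
M_{cc'}:=\{(r,r'):\ L(r,c)=L_0(r',c')\}.
\]
For fixed $c'$, these matchings are pairwise disjoint. By inclusion--exclusion, a uniform permutation avoids one given perfect matching with probability $e^{-1}+o(1)$, and two given disjoint ones with probability $e^{-2}+o(1)$. Moving a single row adds at most one edge, and removes at most one edge, at each vertex of $G_\alpha$. Hence, by Azuma's and Markov's inequalities, there is an $\alpha$ such that
\begin{itemize}
\item every vertex of $G_\alpha$ has degree $(e^{-1}+o(1))n$;
\item every two left vertices have $(e^{-2}+o(1))n$ common neighbours;
\item $\alpha L$ and $L_0$ share at most $2|C|$ cells in the columns of $C$.
\end{itemize}
The first two properties give $\sum_{c'}(|N(c')\cap X|-|X|/e)^2=o(n^3)$ for every set $X$ of left vertices. So by Cauchy--Schwarz, $G_\alpha$ has at least $n^2/30$ edges between any $n/3$ left vertices and any $n/3$ right vertices.

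We next modify $\alpha$. Using at most $|R|$ transpositions, make it fix $R$ pointwise. Call a row \emph{dirty} if it now contains a cell of $S$ in a column of $C$. There are at most $2|C|+2|R|$ dirty rows, and none lies in $R$, as $L$ is clean. If $r$ is dirty, then for all but at most $2|C|$ rows $r'$, interchanging $r$ and $r'$ leaves neither of them dirty. So the dirty rows can be removed one at a time, by interchanges outside $R$. Let $\alpha'$ be the resulting permutation. It differs from $\alpha$ on at most $n/100$ rows, so at each vertex at most $n/100$ edges of $G_\alpha$ are missing from $G_{\alpha'}$.

Delete $C$ from both sides of $G_{\alpha'}$. The remaining graph has minimum degree at least $n/3$. If it has no perfect matching, then by Hall's theorem there are sets $X$ and $Y$ on opposite sides, with no edges between them, such that $|X|+|Y|>n-|C|$. The minimum degree forces $|X|,|Y|>n/3$. But then there are at least $n^2/30-n^2/100>0$ edges between $X$ and $Y$, a contradiction. So there is a perfect matching. Permuting the columns of $\alpha'L$ outside $C$ according to this matching gives a square that misses $S$.
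\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:stab}}\label{sec:deduce}

We use a version of the peeling procedure of \cite{kz,kup}, whose short proof we include.

\begin{lem}\label{lem:peel}
Let $\cS$ be a finite $t$-intersecting family of sets of size at most $q$. Then there are families $\cW_j$ of $(t+j)$-sets, for $0\le j\le q-t$, such that $|\cW_j|\le(8q)^j$ and every member of $\cS$ contains a member of some $\cW_j$.
\end{lem}
\begin{proof}
We treat $j=q-t,\ldots,0$ in turn. At stage $j$ we have a $t$-intersecting family of sets of size at most $t+j$, which initially is $\cS$. Replace members by proper subsets for as long as this keeps the family $t$-intersecting, and call the result $\cS'$. Let $\cW_j$ consist of the members of $\cS'$ of size $t+j$, and pass the other members to the next stage. Clearly $|\cW_0|\le1$.

Suppose that $j\ge1$ and $\cW_j\ne\emptyset$. If $X$ is a proper subset of a member of $\cS'$, then by minimality some $W'\in\cS'$ has $|X\cap W'|=t-x$ with $x\ge1$. Every member containing $X$ then contains $x$ elements of $W'\setminus X$, which can be chosen in at most $q^x$ ways. By downward induction on $|X|$, any set $X$ lies in at most $q^{t+j-|X|}$ members of $\cW_j$.

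Taking $X$ to be a member $W_1\in\cW_j$ with one element removed, we find $W_2\in\cS'$ with $|W_1\cap W_2|=t$. For some $0\le i\le j$, a given member of $\cW_j$ contains $t-i$ elements of $W_1\cap W_2$, at least $i$ of $W_1\setminus W_2$, and at least $i$ of $W_2\setminus W_1$. Hence
\[
|\cW_j|\le\sum_{i=0}^j\binom ti\binom ji^2q^{j-i}\le(8q)^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Choose $\eta\le\eta_0$ with $40\eta K\le\theta/5$. Let $\cS$ be the family of cores from Section \ref{sec:approx}, and apply Lemma \ref{lem:peel} with $q=\lfloor5\eta n\rfloor$. By \eqref{eq:chain},
\[
\sum_{j\ge1}\mu(\langle\cW_j\rangle)\le\sum_{j\ge1}(8qK/n)^jp_t\le\theta p_t/4.
\]
Also $\mu(\cF\setminus\langle\cS\rangle)\le e^{-\eta n}p_t\le\theta p_t/4$. So $\cW_0$ consists of a $t$-set $P$ with $\mu(\cF[P])\ge\theta p_t/2$.

It suffices to show that $P\subset S$ for every $S\in\cS$. Let $(\cA,S)$ be a piece contained in $\cF$, and consider the two pieces $(\cL[P],P)$ and $(\cA,S)$, with $Z_1=Z_2=\emptyset$. Let $\cB_1$ consist of the members of $\cF[P]$ that miss $S\setminus P$, and let $\cB_2$ consist of the members of $\cA$ that miss $P\setminus S$. Then
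\[
\mu(\cB_1)\ge\theta p_t/2-5\eta K\mu(P)\ge\theta\mu(P)/4,\qquad|\cB_2|\ge|\cA|/2.
\]
So conditions (1) and (3) of Proposition \ref{prop:glue} hold. As $\cF$ is $(t-1)$-avoiding, condition (2) fails, which means that $P\subset S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta$ be given by Theorem \ref{thm:stab} with $\theta=1$, and suppose that $\mu(\cF)\ge p_t$. Then there is a $t$-set $P$ with $\delta:=\mu(\cF\setminus\cL[P])\le e^{-\eta n}p_t$. It follows that $p_t/2\le\mu(P)\le p_t$, and that
\begin{equation}\label{eq:missing}
\mu(\cL[P]\setminus\cF)=\mu(P)-\mu(\cF)+\delta\le\delta.
\end{equation}
We show that $\delta=0$. This gives $\cF=\cL[P]$ and $\mu(\cF)=p_t$, as required.

Suppose first that $\delta\ge n^{-9n}$. For some $P'\subsetneq P$, the family $\{L\in\cF:\ L\cap P=P'\}$ has measure at least $2^{-t}\delta\ge n^{-10n}$, and so contains a piece $(\cA,S)$. A cell common to all members of a piece belongs to its core, so $S\cap P=P'$. Consider the pieces $(\cL[P],P)$ and $(\cA,S)$, with $Z_1=Z_2=\emptyset$. Let $\cB_2:=\cA$, and let $\cB_1$ consist of the members of $\cF[P]$ that miss $S\setminus P$. By Lemma \ref{lem:miss}(1) and \eqref{eq:missing},
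\[
\mu(\cB_1)/\mu(P)\ge\exp(-n^{2/3})-2e^{-\eta n}\ge e^{-\epsilon n}.
\]
This configuration satisfies all the conditions of Proposition \ref{prop:glue}, contradicting the fact that $\cF$ is $(t-1)$-avoiding.

Suppose now that $0<\delta<n^{-9n}$. Take $L_0\in\cF\setminus\cL[P]$, and let $g:=t-1-|L_0\cap P|\ge0$. Fix a row not occupied by $P$. In this row, every Latin square has at least $n-2t\ge g$ cells whose columns and symbols are not used by $P$. Let $X$ be a set of $g$ such cells of $L_0$. Every member of $\cL[P]$ can be carried into $\cL[P\cup X]$ by permuting the columns and symbols not used by $P$, so $\mu(P\cup X)\ge\mu(P)/(n!)^2$. By Lemma \ref{lem:miss}(2), the squares that contain $P\cup X$ and miss $L_0\setminus(P\cup X)$ have measure at least
\[
n^{-3n}\mu(P)/(n!)^2\ge n^{-6n}>\delta.
\]
Each of them agrees with $L_0$ in exactly $t-1$ positions, so none belongs to $\cF$. This contradicts \eqref{eq:missing}.
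\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Let $|P|=t\le3$ and $\mu(P)>0$. If the cells of $P$ have a common coordinate, then $\mu(P)=(n-t)!/n!$ by symmetry. By Theorem \ref{thm:main}, it remains to show that $\mu(P)<(n-t)!/n!$ otherwise. We use induction on $t$.

Let $\xi\in P$. Two cells of a Latin square share at most one coordinate, so some coordinate of $\xi$ is shared with no other cell of $P$. By symmetry we may assume that it is the symbol. Conditional on $P\setminus\{\xi\}$, the symbols not used by $P\setminus\{\xi\}$ are equally likely in the position of $\xi$. Hence
\[
\mu(P)\le\mu(P\setminus\{\xi\})/(n-t+1)\le(n-t)!/n!.
\]
Suppose that equality holds throughout. Then the cells of $P\setminus\{\xi\}$ have distinct symbols, and so by induction they have a common row or column. Moreover, none of their symbols can occur in the position of $\xi$. Since every partial Latin square with at most three cells can be completed when $n$ is large, each of these cells shares a row or a column with $\xi$. It follows that $P$ lies in one row or one column.
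\end{proof}

\section{Conclusion and open problems}\label{sec:conc}

Theorem \ref{thm:main} shows that the extremal families are the largest $t$-stars, and it is natural to ask which stars these are. Is $p_t=(n-t)!/n!$ for every fixed $t$ and all large $n$? Already for $t=4$, one must compare four cells in a row with a $2\times2$ subsquare. This amounts to deciding whether the expected number of $2\times2$ subsquares in a random Latin square is at most
\[
\frac{n^2(n-1)^2}{4(n-2)(n-3)}.
\]
Kwan, Sah and Sawhney \cite{kss} showed that the expectation is $(1+o(1))n^2/4$, so the answer depends on the second-order term.

We have made no effort to optimise $\eta$, and we do not know the largest $t$ up to which stars are extremal. Stars centred in one row cease to be extremal before $t$ reaches $n$. Indeed, fix $t+2$ cells in one row of some Latin square. The squares containing at least $t+1$ of them form a $t$-intersecting family, which for $t=\lfloor3n/4\rfloor$ has measure greater than $(n-t)!/n!$.

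Finally, one can ask the same questions for Steiner triple systems and for Latin cubes. The main missing ingredients there are analogues of Proposition \ref{prop:cell} and Lemma \ref{lem:miss}.

\end{document}
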